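\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Merg}{\cM_{\mathrm{erg}}}
\newcommand{\Mhs}{\cM_{\mathrm{hs}}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\HD}{HD}
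\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Bowen's formula for multi-valued conformal repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hausdorff dimension of a multi-valued conformal repeller is the zero of the pressure built on the residual entropy. This solves a problem of Li, Siqueira and Zhang. The repeller need not be transitive, and its backward branches may overlap in any way.

The formula follows from a variational principle which computes the residual pressure from geometrically separated periodic orbits.

We then show that the supremum in this principle can fail to be attained for all H\"older potentials at once. The example consists of three $C^\infty$ contractions of the line. In particular, their attractor carries no ergodic measure of full dimension.
\end{abstract}
\maketitle

\section{Introduction}

Bowen \cite{Bowen79} and Ruelle \cite{Ruelle} showed that the Hausdorff dimension of a conformal repeller is the zero of its geometric pressure. For a correspondence, a point may have several forward orbits, and the entropy of the space of orbits counts choices which leave no trace in the geometry. Li, Siqueira and Zhang \cite{LSZ} recently introduced a \emph{residual entropy} which discounts these choices, and proved that it governs the dimension of ergodic measures. For the repeller $\Gamma$ itself they obtained the bounds
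$$
  t^F\le \HD(\Gamma)\le t^\sigma,
$$
where $t^F$ and $t^\sigma$ are the zeros of the pressures built on the residual entropy and on the entropy of orbits. They showed that the second inequality can be strict, and stated as an open problem whether the first one is always an equality \cite[remarks after Theorem C]{LSZ}.

The aim of this paper is to prove that it is (Theorem \ref{thm-bowen}). We deduce this from a variational principle for the residual entropy (Theorem \ref{thm-vp}). It is then natural to look for the second half of the classical theory, namely equilibrium measures and a measure of full dimension. We show that they may all be missing, even in the $C^\infty$ category on the line (Theorem \ref{thm-none}).

\subsection{Multi-valued conformal repellers}
We use the setting of \cite[Definition A]{LSZ}. Let $S$ be a complete connected Riemannian manifold, $\Gamma\subset S$ a nonempty compact set, and $U$ the open $\eps_0$-neighborhood of $\Gamma$. Let $F$ be a correspondence on $U$, i.e., a set-valued map whose graph is closed in $U\times U$. Put
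$$
  F^{-1}(y)=\{x: y\in F(x)\},\qquad G=\{(x,y)\in\Gamma\times\Gamma: y\in F(x)\}.
$$

\begin{definition}\label{def-repeller}
The pair $(\Gamma,F)$ is a \emph{multi-valued conformal repeller} if there are $\lambda>1$, $\alpha\in(0,1]$ and, for each $(x,y)\in G$, a diffeomorphism onto its image $g_{yx}:B(y,\eps_0)\to B(x,\eps_0)$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{a} for each $x\in\Gamma$, $F(x)\cap\Gamma\neq\emptyset$ and $F^{-1}(x)\subset\Gamma$;
\item\label{b} the cardinalities of $F(x)\cap\Gamma$ and $F^{-1}(x)$ are bounded over $x\in\Gamma$;
\item\label{c} for $y\in\Gamma$, distinct points of $F^{-1}(y)$ are more than $4\eps_0$ apart;
\item\label{d} $F^{-1}(z)=\{g_{yx}(z):x\in F^{-1}(y)\}$ for $y\in\Gamma$ and $z\in B(y,\eps_0)$;
\item\label{e} each derivative $g_{yx}'(z)$ is conformal and $0<\|g_{yx}'(z)\|<\lambda^{-1}$;
\item\label{f} each function $z\mapsto\|g_{yx}'(z)\|$ is $\alpha$-H\"older.
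\end{enumerate}
\end{definition}

Condition \ref{c} gives $g_{yx}(y)=x$. It only concerns preimages of one and the same point: the images of different branches may overlap.

An \emph{orbit of length $n$} is a sequence $\bx=(x_0,\dots,x_n)$ with $(x_i,x_{i+1})\in G$ for all $i<n$. It is \emph{periodic} if $x_n=x_0$. The infinite orbits form a compact space $\cO$ on which the shift $\sigma$ acts. We denote by $\cP$ the set of Borel probability measures on $G$, with the weak star topology. The subset $\cM\subset\cP$ consists of the laws of $(x_0,x_1)$ under $\sigma$-invariant probability measures on $\cO$, and $\Merg$ of those coming from ergodic ones. The two marginals of $\eta\in\cM$ coincide, and we call them $\mu_\eta$.

\subsection{Entropy and pressure}
Let $(X_0,X_1)$ have law $\eta\in\cM$. By \ref{b}, each of these variables takes boundedly many values once the other is known. The \emph{total}, \emph{escape} and \emph{residual} entropies of $\eta$ are
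$$
  H_\eta^+=H(X_0\mid X_1),\qquad H_\eta^-=H(X_1\mid X_0),\qquad H_\eta=H_\eta^+-H_\eta^-,
$$
where $H(\,\cdot\mid\cdot\,)$ is the average Shannon entropy of the conditional law. The \emph{Lyapunov exponent} is
$$
  \chi_\eta=\eta(\ell)\ge\log\lambda,\qquad \text{where }\ \ell(x,y)=-\log\|g_{yx}'(y)\|.
$$
The \emph{residual pressure} of a continuous potential $\varphi:G\to\RR$ is
$$
  P_F(\varphi)=\sup_{\eta\in\cM}\big(H_\eta+\eta(\varphi)\big),
$$
and an \emph{equilibrium measure} is a measure achieving this supremum. The function $t\mapsto P_F(-t\ell)$ is strictly decreasing, and $t^F$ is its zero. Replacing $H_\eta$ by $H_\eta^+$ defines $t^\sigma$.

For a measure $\mu$, let $\HD(\mu)$ be the least Hausdorff dimension of a Borel set of full measure. We need the following two results.

\begin{theorem}[{\cite[Theorems A(2) and B(1)]{LSZ}}]\label{thm-LSZ}
Let $(\Gamma,F)$ be a multi-valued conformal repeller.
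\begin{enumerate}
\item If $\eta=\int\eta'\,d\Xi(\eta')$ for a Borel probability measure $\Xi$ on $\cM$, then $H_\eta=\int H_{\eta'}\,d\Xi(\eta')$.
\item If $\eta\in\Merg$, then $H_\eta\ge0$ and $\HD(\mu_\eta)=H_\eta/\chi_\eta$.
\end{enumerate}
\end{theorem}

By (1) and the ergodic decomposition, the supremum defining $P_F$ may be taken over $\Merg$. Together with (2), this gives the known inequality
\begin{equation}\label{eq-known}
  t^F=\sup_{\eta\in\Merg}\frac{H_\eta}{\chi_\eta}=\sup_{\eta\in\Merg}\HD(\mu_\eta)\le\HD(\Gamma).
\end{equation}

We now define a topological counterpart of $P_F$. The \emph{empirical measure} and the \emph{scale} of an orbit $\bx$ of length $n$ are
$$
  \Delta(\bx)=\frac1n\sum_{i=0}^{n-1}\delta_{(x_i,x_{i+1})}\in\cP,
  \qquad r(\bx)=e^{-n\Delta(\bx)(\ell)}.
$$

\begin{definition}
Let $\delta>0$. A finite family $\cC$ of periodic orbits of length $n$ is \emph{$\delta$-separated} if the balls $B(x_0,\delta r(\bx))$, $\bx\in\cC$, are pairwise disjoint.
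\end{definition}

Two orbits may thus be far apart at some time and yet fail to be separated. This is how the choice of forward images is discounted. It costs nothing to allow nonlinear weights, as in \cite{BKL}: given a continuous function $\cE:\cP\to\RR$, called an \emph{energy}, we put
$$
  \zeta_n(\cE,\delta)=\sup_{\cC}\sum_{\bx\in\cC}e^{n\cE(\Delta(\bx))},
  \qquad \Pi(\cE,\delta)=\limsup_{n\to\infty}\frac1n\log\zeta_n(\cE,\delta),
$$
where $\cC$ runs over the $\delta$-separated families of periodic orbits of length $n$.

\subsection{Main results}
A \emph{horseshoe} is a finite system of backward branches of some iterate of $F$ which map a compact set to pairwise disjoint parts of itself. Each Bernoulli measure on a horseshoe defines an element of $\Merg$. We denote by $\Mhs$ the set of these \emph{horseshoe measures}; see Section \ref{sec-horseshoe} for the precise definition.

\begin{maintheorem}[Bowen's formula]\label{thm-bowen}
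Every multi-valued conformal repeller satisfies
$$
  \HD(\Gamma)=t^F=\sup_{\eta\in\Merg}\HD(\mu_\eta).
$$
Moreover, every number in $[0,\HD(\Gamma))$ is equal to $\HD(\mu_\eta)$ for some $\eta\in\Mhs$.
\end{maintheorem}

The inequality $\HD(\Gamma)\le t^F$ is the new one, and its proof does not use Theorem \ref{thm-LSZ}. It rests on one half of the next result.

\begin{maintheorem}[Variational principle]\label{thm-vp}
For every multi-valued conformal repeller, every energy $\cE$ and every $\delta>0$,
$$
  \Pi(\cE,\delta)=\sup_{\eta\in\Merg}\big(H_\eta+\cE(\eta)\big)=\sup_{\eta\in\Mhs}\big(H_\eta+\cE(\eta)\big).
$$
If $\cE(\eta)=\eta(\varphi)$ for a continuous potential $\varphi$, the common value is $P_F(\varphi)$.
\end{maintheorem}

Variational principles for correspondences were proved in \cite{LLZ} and, with nonlinear energies, in \cite{TYL}. They involve the entropy of orbits, and so correspond to $H^+_\eta$ and to the upper bound $t^\sigma$.

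For a single-valued repeller, entropy is upper semicontinuous and every continuous potential has an equilibrium measure. The residual entropy can behave in the opposite way.

\begin{maintheorem}\label{thm-none}
There are three $C^\infty$ contractions $f_0,f_1,f_2$ of $\RR$ whose attractor $\Gamma$ is a multi-valued conformal repeller for $F=f_0^{-1}\cup f_1^{-1}\cup f_2^{-1}$, with the following properties.
\begin{enumerate}
\item No H\"older potential on $G$ has an equilibrium measure.
\item $\HD(\Gamma)=t^F=t^\sigma=\log3/\log10$.
\item For every ergodic measure $m$ of the shift on $\{0,1,2\}^\NN$, the image of $m$ under the coding map has dimension strictly less than $\HD(\Gamma)$.
\end{enumerate}
\end{maintheorem}

Taking the zero potential in (1) shows that $\eta\mapsto H_\eta$ is not upper semicontinuous on the compact set $\cM$. By (3), the interval in Theorem \ref{thm-bowen} cannot be closed.

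\subsection{Examples}

\subsubsection{Iterated function systems}
Let $(f_a)$ be a finite system of $C^{1+\alpha}$ conformal contractions with attractor $\Gamma$, such that $f_a(y)\ne f_b(y)$ for $a\neq b$ and $y\in\Gamma$. Their inverses form a multi-valued conformal repeller. For iterated function systems, the equality between the dimension of the attractor and the supremum of the dimensions of ergodic measures is due to Feng and Hu \cite{FH}, whose projection entropy plays the role of $H_\eta$. This is the closest precedent for Theorem \ref{thm-bowen}. Theorem \ref{thm-none} shows that their supremum need not be attained.

\subsubsection{Unicritical correspondences}
The Julia sets of the correspondences $(w-c)^q=z^p$ are multi-valued conformal repellers for the parameters described in \cite[Section 2.2]{LSZ}. An upper bound for their dimension in terms of a pressure was given in \cite{Siqueira}, and the equality $\HD(\Gamma)=t^F$ was checked for $c=0$ in \cite{LSZ}. Theorem \ref{thm-bowen} gives it for all these parameters.

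\subsubsection{A repeller with larger box dimension}
For iterated function systems, one can obtain separated subsystems from a packing of the attractor, as in Falconer's method \cite{Falconer}. That argument also shows that the box and Hausdorff dimensions agree, which is false in our setting.

Indeed, let $b=2^{-1/2}$, and consider the maps $S_0(x)=bx$ and $S_1(x)=bx+(1-b,0)$ of the plane and the segment $C=\{0\}\times[0,1]$. The compact set $E=S_0(E)\cup S_1(E)\cup C$ is a countable union of segments, and Baker, Fraser and M\'ath\'e \cite{BFM} showed that its box dimension is $3/2$. Let $I$ be a segment of length $2$ far from $E$. Near $E$, take $S_0$ and $S_1$ as backward branches. Near $I$, take the two homotheties mapping $I$ onto its halves, and a similarity mapping $I$ onto $C$. Then $E\cup I$ is a multi-valued conformal repeller of Hausdorff dimension $1$ and box dimension $3/2$.

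The excess comes from orbits which pass from $E$ to $I$ and never return. This is why $\zeta_n$ only counts periodic orbits.

\subsection{Questions}
Two questions are left open.
\begin{itemize}
\item The proof of Theorem \ref{thm-none} uses bump functions. If $F$ is a holomorphic correspondence on the Riemann sphere, does $\Gamma$ always carry an ergodic measure of full dimension?
\item For the unicritical repellers, is $t\mapsto P_F(-t\ell)$ differentiable?
\end{itemize}

\section{Variational principle}

In this section we prove Theorem \ref{thm-vp}. Since $\Mhs\subset\Merg$, it suffices to establish
$$
  \sup_{\eta\in\Merg}\big(H_\eta+\cE(\eta)\big)\ \le\ \Pi(\cE,\delta)\ \le\ \sup_{\eta\in\Mhs}\big(H_\eta+\cE(\eta)\big).
$$
The second inequality is Proposition \ref{prop-upper} and the first is Proposition \ref{prop-lower}. The last sentence of the theorem then follows from Theorem \ref{thm-LSZ}(1). We fix a repeller and a number $\delta>0$.

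\subsection{Preliminaries}
We endow $G$ with the maximum metric and $\cP$ with the associated Wasserstein distance $W$ of exponent $1$. It induces the weak star topology and is jointly convex. In particular its balls are convex.

A minimizing geodesic between two points of $B(y,\eps_0/2)$ stays in $B(y,\eps_0)$. Hence each $g_{yx}$ is $\lambda^{-1}$-Lipschitz on $B(y,\eps_0/2)$, and maps this ball into $B(x,\eps_0/2)$.

\begin{lemma}\label{lem-compatible}
If $(x,y),(x',y')\in G$ and $d(x,x')<\eps_0$, then $g_{yx}$ and $g_{y'x'}$ agree on the intersection of their domains. The function $\ell$ is continuous, and there is $C_0$ such that for all $(x,y)\in G$ and $z\in B(y,\eps_0/2)$,
$$
  \big|\log\|g_{yx}'(z)\|-\log\|g_{yx}'(y)\|\big|\le C_0\,d(z,y)^\alpha.
$$
\end{lemma}

\begin{proof}
Let $z$ belong to both domains. By \ref{d}, $g_{y'x'}(z)=g_{y\tilde x}(z)$ for some $\tilde x\in F^{-1}(y)$. This point is within $\eps_0$ of both $x'$ and $\tilde x$, so $d(\tilde x,x)<3\eps_0$, and $\tilde x=x$ by \ref{c}.

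It follows that $\ell(x',y')=-\log\|g_{yx}'(y')\|$ for $(x',y')$ near $(x,y)$, so $\ell$ is continuous. Cover $G$ by finitely many balls of radius $\eps_0/4$ with centers $(x^k,y^k)\in G$. Every branch $g_{yx}$ agrees on $B(y,\eps_0/2)$ with some $g_{y^kx^k}$ such that $B(y,\eps_0/2)\subset\overline B(y^k,3\eps_0/4)$. On this compact ball, $\log\|g'_{y^kx^k}\|$ is $\alpha$-H\"older by \ref{e} and \ref{f}.
\end{proof}

For an orbit $\bx$ of length $n$, put $g_\bx=g_{x_1x_0}\circ\dots\circ g_{x_nx_{n-1}}$. This map is $\lambda^{-n}$-Lipschitz on $B(x_n,\eps_0/2)$, and $\|g_\bx'(x_n)\|=r(\bx)$ by conformality. For $z\in\Gamma\cap B(x_n,\eps_0/2)$, define
$$
  \bx[z]=(z_0,\dots,z_n),\qquad z_n=z,\quad z_i=g_{x_{i+1}x_i}(z_{i+1}).
$$
By \ref{a} and \ref{d}, this is an orbit. It starts at $g_\bx(z)$.

\begin{lemma}\label{lem-shadow}
There is $K\ge1$ such that, for every orbit $\bx$ of length $n\ge1$ and every $z\in\Gamma\cap B(x_n,\eps_0/2)$:
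\begin{enumerate}
\item $K^{-1}r(\bx)\le r(\bx[z])\le Kr(\bx)$;
\item $d(g_\bx(z),x_0)\le K r(\bx)\,d(z,x_n)$;
\item $W(\Delta(\bx[z]),\Delta(\bx))\le K/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $z\in B(x_n,\eps_0/2)$, the successive images $z_i$ satisfy $d(z_i,x_i)\le\lambda^{i-n}\eps_0/2$. Summing the estimate of Lemma \ref{lem-compatible} shows that $\|g_\bx'(z)\|/r(\bx)$ lies in $[K^{-1},K]$ for a uniform $K$. If $z\in\Gamma$, the same lemma gives $r(\bx[z])=\|g_\bx'(z)\|$, whence (1). Integrating along a minimizing geodesic from $x_n$ to $z$ gives (2). For (3), couple $(z_i,z_{i+1})$ with $(x_i,x_{i+1})$, sum the geometric series, and increase $K$ if necessary.
\end{proof}

We fix $n_0$ such that $\lambda^{n_0}\ge3$.

\subsection{Horseshoe measures}\label{sec-horseshoe}

\begin{definition}\label{def-horseshoe}
A \emph{horseshoe of length $n$} consists of a nonempty compact set $D\subset\Gamma$, a nonempty finite set $A$, and injective Lipschitz maps $h_{a,j}:D\to\Gamma$ for $a\in A$ and $0\le j\le n$, such that:
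\begin{itemize}
\item $h_a(z):=(h_{a,0}(z),\dots,h_{a,n}(z))$ is an orbit ending at $z$, for all $a\in A$ and $z\in D$;
\item the maps $h_{a,0}$ are strict contractions of $D$ into itself, with pairwise disjoint images.
\end{itemize}
\end{definition}

Let $\kappa:A^\NN\to D$ be the coding map, characterized by $\kappa(\ba)=h_{a_0,0}(\kappa(\sigma\ba))$. To a probability vector $q$ on $A$ we associate the \emph{horseshoe measure}
\begin{equation}\label{eq-hs}
  \eta_q=\int\Delta\big(h_{a_0}(\kappa(\sigma\ba))\big)\,dq^{\otimes\NN}(\ba).
\end{equation}

The disjointness in Definition \ref{def-horseshoe} is only required at time $0$. At intermediate times the pieces may overlap, so $\eta_q$ can have positive escape entropy. The next lemma shows that this has no effect on the residual entropy.

\begin{lemma}\label{lem-labels}
Let $(X_0,X_1)$ have law $\eta\in\cM$. Let $\xi_0,\xi_1$ be random variables with values in a finite set, such that $\hat X_0=(X_0,\xi_0)$ and $\hat X_1=(X_1,\xi_1)$ have the same law. Then
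$$
  H_\eta=H(\hat X_0\mid\hat X_1)-H(\hat X_1\mid\hat X_0).
$$
\end{lemma}

\begin{proof}
All the conditional laws below have boundedly many atoms, so the chain rule applies and all terms are finite. Expand $H(X_0,\xi_0,\xi_1\mid X_1)$ in two ways, and then $H(X_1,\xi_0,\xi_1\mid X_0)$:
\begin{align*}
 H(X_0\mid X_1)+H(\xi_0,\xi_1\mid X_0,X_1)&=H(\xi_1\mid X_1)+H(\hat X_0\mid\hat X_1),\\
 H(X_1\mid X_0)+H(\xi_0,\xi_1\mid X_0,X_1)&=H(\xi_0\mid X_0)+H(\hat X_1\mid\hat X_0).
\end{align*}
Subtract, and use $H(\xi_0\mid X_0)=H(\xi_1\mid X_1)$.
\end{proof}

\begin{proposition}\label{prop-horseshoe}
For a horseshoe of length $n$, we have $\eta_q\in\Merg$ and
$$
  H_{\eta_q}=\frac1nH(q),\qquad\text{where }\ H(q)=-\sum_{a\in A} q_a\log q_a.
$$
\end{proposition}

\begin{proof}
On $A^\NN\times\{0,\dots,n-1\}$, let $T(\ba,j)=(\ba,j+1)$ if $j<n-1$, and $T(\ba,n-1)=(\sigma\ba,0)$. The product of $q^{\otimes\NN}$ with the uniform measure is $T$-invariant and ergodic. Define
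$$
  X(\ba,j)=h_{a_0,j}(\kappa(\sigma\ba)),\qquad \xi(\ba,j)=(a_0,j),
$$
and put $X_i=X\circ T^i$, $\xi_i=\xi\circ T^i$. The sequence $(X_i)$ is an infinite orbit, its law is ergodic, and $(X_0,X_1)$ has law $\eta_q$. Hence $\eta_q\in\Merg$.

Since $h_{a_0,j}$ is injective, $\hat X_0$ determines $\kappa(\sigma\ba)$, and hence $X_1$. If $j<n-1$, then $\xi_1=(a_0,j+1)$. If $j=n-1$, then $X_1$ belongs to exactly one of the sets $h_{a,0}(D)$, and this determines $\xi_1=(a_1,0)$. Thus $H(\hat X_1\mid\hat X_0)=0$.

Conversely, $\xi_1$ determines $j$. If $j<n-1$, then $\hat X_1$ determines $a_0$ and $\kappa(\sigma\ba)$, hence $\hat X_0$. On the event $j=n-1$, which has probability $1/n$, the variable $\hat X_1$ is a function of $\sigma\ba$ and is independent of $a_0$. Given $\hat X_1$, knowing $\hat X_0$ then amounts to knowing $a_0$. Thus $H(\hat X_0\mid\hat X_1)=H(q)/n$, and Lemma \ref{lem-labels} concludes the proof.
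\end{proof}

\subsection{Bounding the topological pressure from above}
We turn separated families into horseshoes, in the spirit of Katok \cite{Katok} and Falconer \cite{Falconer}. To handle the energy we use a device from \cite{BKL}: split the family according to a finite cover of the space of measures by small convex sets.

\begin{proposition}\label{prop-upper}
We have $\Pi(\cE,\delta)\le\sup_{\eta\in\Mhs}(H_\eta+\cE(\eta))$.
\end{proposition}

\begin{proof}
Fix $\gamma>0$, and choose $\tau>0$ such that $W(\eta,\eta')\le2\tau$ implies $|\cE(\eta)-\cE(\eta')|\le\gamma$. Let $\rho=\min(\eps_0/8,\delta/(4K))$. Cover $\cP$ by $N_1$ closed balls of radius $\tau$, and $\Gamma$ by $N_2$ open balls of radius $\rho$ centered in $\Gamma$.

Let $n\ge\max(n_0,K/\tau)$ and let $\cC$ be a nonempty $\delta$-separated family of periodic orbits of length $n$. By the pigeonhole principle, there are $p\in\Gamma$, $\eta_0\in\cP$ and a nonempty $A\subset\cC$ such that every $\bx\in A$ satisfies $d(x_0,p)<\rho$ and $W(\Delta(\bx),\eta_0)\le\tau$, and
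\begin{equation}\label{eq-pigeon}
  \sum_{\bx\in\cC}e^{n\cE(\Delta(\bx))}\le N_1N_2\sum_{\bx\in A}e^{n\cE(\Delta(\bx))}\le N_1N_2\,|A|\,e^{n(\cE(\eta_0)+\gamma)}.
\end{equation}

Put $D=\Gamma\cap\overline B(p,2\rho)$. For $\bx\in A$ and $z\in D$ we have $d(z,x_n)<3\rho<\eps_0/2$, because $x_n=x_0$. So $h_\bx(z):=\bx[z]$ is defined, and its coordinates are injective Lipschitz functions of $z$. The first coordinate is the strict contraction $g_\bx$. It satisfies $d(g_\bx(z),x_0)\le3\rho\lambda^{-n}\le\rho$, hence $g_\bx(D)\subset D$. By Lemma \ref{lem-shadow}(2),
$$
  d(g_\bx(z),x_0)\le3K\rho\,r(\bx)<\delta r(\bx).
$$
As $A$ is $\delta$-separated, the sets $g_\bx(D)$ are pairwise disjoint. We have obtained a horseshoe.

Let $\eta$ be its measure for the uniform vector on $A$. Proposition \ref{prop-horseshoe} gives $|A|=e^{nH_\eta}$. By Lemma \ref{lem-shadow}(3), every measure under the integral in \eqref{eq-hs} is within $\tau+K/n\le2\tau$ of $\eta_0$. By convexity so is $\eta$, and therefore $\cE(\eta_0)\le\cE(\eta)+\gamma$. The right-hand side of \eqref{eq-pigeon} is thus at most
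$$
  N_1N_2\,e^{n(H_\eta+\cE(\eta)+2\gamma)}.
$$
Take the supremum over $\cC$, then let $n\to\infty$ and $\gamma\to0$.
\end{proof}

\subsection{Bounding the topological pressure from below}
Call an orbit $\bx$ of length $n\ge n_0$ \emph{returning} if $d(x_0,x_n)<\eps_0/8$. In that case $g_\bx$ is a strict contraction of the compact set $\Gamma\cap\overline B(x_n,\eps_0/4)$ into itself. If $z$ is its fixed point, then $\bx^*:=\bx[z]$ is periodic, and Lemma \ref{lem-shadow} gives
\begin{equation}\label{eq-closing}
  d(x_0,x_0^*)\le K^2\eps_0\,r(\bx^*),\qquad W(\Delta(\bx^*),\Delta(\bx))\le K/n.
\end{equation}

The following covering lemma will be used again in Section \ref{sec-bowen}.

\begin{lemma}\label{lem-cover}
For each $n\ge n_0$, let $\cA_n$ be a set of returning orbits of length $n$. Let $Y$ be the set of points which are the initial point of an orbit of $\cA_n$ for infinitely many $n$. There are $\delta$-separated families $\cC_n\subset\{\bx^*:\bx\in\cA_n\}$ and a Borel set $\hat Y\supset Y$ such that, for every $t>0$,
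$$
  \sum_{n\ge n_0}\ \sum_{\by\in\cC_n}r(\by)^t<\infty\quad\Longrightarrow\quad\HD(\hat Y)\le t.
$$
Moreover $\cC_n$ is nonempty whenever $\cA_n$ is.
\end{lemma}

\begin{proof}
Apply Vitali's covering lemma to the balls $B(x_0^*,\delta r(\bx^*))$, $\bx\in\cA_n$. We get a disjoint subfamily, indexed by a set $\cC_n$ of periodic orbits, such that each ball meets a selected ball of at least half its radius. The set $\cC_n$ is finite, since the centers lie in $\Gamma$ and the radii are at least $\delta e^{-n\max\ell}$.

By \eqref{eq-closing}, for each $\bx\in\cA_n$ there is $\by\in\cC_n$ with $d(x_0,y_0)\le K'r(\by)$, where $K'=2K^2\eps_0+3\delta$. Therefore $Y$ is contained in
$$
  \hat Y=\bigcap_{N\ge n_0}\ \bigcup_{n\ge N}\ \bigcup_{\by\in\cC_n}\overline B(y_0,K'r(\by)).
$$
Since $r(\by)\le\lambda^{-n}$ for $\by\in\cC_n$, the convergence of the series implies that $\hat Y$ has zero $t$-dimensional Hausdorff measure.
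\end{proof}

\begin{proposition}\label{prop-lower}
For every $\eta\in\Merg$, we have $H_\eta+\cE(\eta)\le\Pi(\cE,\delta)$.
\end{proposition}

\begin{proof}
Let $\nu$ be an ergodic measure on $\cO$ which projects to $\eta$, and let $0<\gamma<\chi_\eta$. Choose $\tau>0$ such that $W(\eta',\eta)\le2\tau$ implies $\cE(\eta')\ge\cE(\eta)-\gamma$ and $\eta'(\ell)\ge\chi_\eta-\gamma$. Apply Lemma \ref{lem-cover} to the sets $\cA_n$ of returning orbits of length $n$ with $W(\Delta(\bx),\eta)\le\tau$.

By Birkhoff's ergodic theorem and Poincar\'e's recurrence theorem, $\nu$-almost every orbit has its initial segment of length $n$ in $\cA_n$ for infinitely many $n$. Hence $\mu_\eta(\hat Y)=1$, and infinitely many $\cC_n$ are nonempty.

For $n\ge K/\tau$, \eqref{eq-closing} shows that each $\by\in\cC_n$ has $W(\Delta(\by),\eta)\le2\tau$. Consequently
$$
  r(\by)\le e^{-n(\chi_\eta-\gamma)},\qquad |\cC_n|\le\zeta_n(\cE,\delta)\,e^{-n(\cE(\eta)-\gamma)}.
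$$
The number $h=\Pi(\cE,\delta)-\cE(\eta)+\gamma$ is therefore nonnegative, and the series of Lemma \ref{lem-cover} converges for all $t>h/(\chi_\eta-\gamma)$. By Theorem \ref{thm-LSZ}(2),
$$
  \frac{H_\eta}{\chi_\eta}=\HD(\mu_\eta)\le\HD(\hat Y)\le\frac{\Pi(\cE,\delta)-\cE(\eta)+\gamma}{\chi_\eta-\gamma}.
$$
It remains to let $\gamma\to0$.
\end{proof}

This completes the proof of Theorem \ref{thm-vp}.

\section{Bowen's formula}\label{sec-bowen}

In this section we prove Theorem \ref{thm-bowen}. Periodic orbits only see the recurrent part of the dynamics, but this is enough because Hausdorff dimension is countably stable.

Let $R$ be the set of points of $\Gamma$ which are the initial point of returning orbits of arbitrarily large length.

\begin{lemma}\label{lem-recurrent}
We have $\HD(\Gamma)=\HD(R)$.
\end{lemma}

\begin{proof}
Let $x_0\in\Gamma$. By \ref{a}, it is the initial point of an infinite orbit $(x_i)$. Let $p$ be an accumulation point of this sequence, and choose $k$ with $d(x_k,p)<\eps_0/16$. Then $d(x_k,x_{k+n})<\eps_0/8$ for infinitely many $n$, so $x_k\in R$. This shows that $\Gamma=\bigcup_{k\ge0}F^{-k}(R)$.

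Cover $\Gamma$ by finitely many balls $B(y,\eps_0/2)$ with $y\in\Gamma$. By \ref{b} and \ref{d}, on each of them $F^{-1}$ is given by finitely many Lipschitz maps. Hence $\HD(F^{-1}(E))\le\HD(E)$ for every $E\subset\Gamma$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bowen}]
Let $t>t^F$, and consider the energy $\cE(\eta)=-t\eta(\ell)$, for which $e^{n\cE(\Delta(\by))}=r(\by)^t$. Proposition \ref{prop-upper} gives
$$
  \Pi(\cE,1)\le P_F(-t\ell)<0,
$$
so that $\sum_n\zeta_n(\cE,1)<\infty$. Apply Lemma \ref{lem-cover} with $\delta=1$ and with $\cA_n$ the set of all returning orbits of length $n$. Then $Y=R$, and the series is dominated by $\sum_n\zeta_n(\cE,1)$. Hence $\HD(R)\le t$. By Lemma \ref{lem-recurrent}, $\HD(\Gamma)\le t^F$. Together with \eqref{eq-known}, this proves the formula.

Now let $0\le t<t^F$, so that $P_F(-t\ell)>0$. By Theorem \ref{thm-vp}, there is a horseshoe measure $\eta_q$ with $H_{\eta_q}>t\chi_{\eta_q}$. On this horseshoe, of length $n$, Proposition \ref{prop-horseshoe} and Theorem \ref{thm-LSZ}(2) give
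$$
  \HD(\mu_{\eta_{q'}})=\frac{H(q')}{n\,\chi_{\eta_{q'}}}
$$
for every probability vector $q'$. By \eqref{eq-hs}, this is a continuous function of $q'$. It exceeds $t$ at $q$ and vanishes at the vertices of the simplex, so it takes the value $t$.
\end{proof}

\section{A repeller without equilibrium measures}

In this section we prove Theorem \ref{thm-none}. We start from an affine system with an exact overlap and destroy this overlap on larger and larger horseshoes. We do so while keeping it on a closed set which every Gibbs measure charges.

\subsection{A family of repellers}
Call $\psi\in C^\infty(\RR)$ \emph{admissible} if $|\psi|\le1/100$ and $|\psi'|\le1/100$. For such $\psi$, put
$$
  f_0(x)=\frac x{10},\qquad f_1(x)=\frac x{10}+1,\qquad f_2(x)=\frac x{10}+10+\psi(x).
$$
These are diffeomorphisms of $\RR$ with derivatives in $[0.09,0.11]$, and
\begin{equation}\label{eq-overlap}
  f_1\circ f_0(x)=f_0\circ f_2(x)\quad\text{whenever }\psi(x)=0.
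\end{equation}

Let $\Sigma=\{0,1,2\}^\NN$, with the distance $10^{-\min\{j:\,\omega_j\ne\omega_j'\}}$. The coding map $\pi_\psi:\Sigma\to\RR$ is the unique bounded map with $\pi_\psi(\omega)=f_{\omega_0}(\pi_\psi(\sigma\omega))$. It is H\"older, and this equation gives
\begin{equation}\label{eq-stable}
  \|\pi_\psi-\pi_{\tilde\psi}\|_\infty\le2\|\psi-\tilde\psi\|_\infty.
\end{equation}

Let $\Gamma_\psi=\pi_\psi(\Sigma)$, $\eps_0=1/5$, and define $F$ on the $\eps_0$-neighborhood of $\Gamma_\psi$ by $F^{-1}(z)=\{f_0(z),f_1(z),f_2(z)\}$. These three points are at mutual distance at least $1$. Thus Definition \ref{def-repeller} holds, with the restrictions of the $f_a$ as branches and $\lambda=9$. Moreover, the map
\begin{equation}\label{eq-conj}
  \Sigma\to\cO,\qquad\omega\mapsto(\pi_\psi(\sigma^i\omega))_{i\ge0},
\end{equation}
is a homeomorphism which commutes with the shifts.

For $\psi=0$ we have
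\begin{equation}\label{eq-digits}
  \pi_0(\omega)=10\cdot\one_{\omega_0=2}+\sum_{j\ge0}e_j(\omega)10^{-j},\qquad e_j(\omega)=\one_{\omega_j=1}+\one_{\omega_{j+1}=2}.
\end{equation}
The $e_j(\omega)\in\{0,1,2\}$ are decimal digits of $\pi_0(\omega)$, so they are determined by this number.

For $n\ge1$ we introduce the following sets:
\begin{itemize}
\item $A_n$ is the set of words of length $n+2$ which begin with $00$;
\item $\Sigma_n\subset\Sigma$ is the set of infinite concatenations of words of $A_n$;
\item $E_n$ is the set of $\omega\in\Sigma$ for which there is $i\in\{0,\dots,n+1\}$ such that $\omega_{i+l(n+2)}\ne1$ for all $0\le l<n^2$.
\end{itemize}
Each $E_n$ is open and closed. We put $Z=\Sigma\setminus\bigcup_{n\ge1}E_n$.

\begin{lemma}\label{lem-Z}
Let $m$ be a shift-invariant probability measure on $\Sigma$. Assume that there is $c>0$ such that
\begin{equation}\label{eq-nonnull}
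  m(aE)\ge c\,m(E)\quad\text{for all letters $a$ and Borel sets $E\subset\Sigma$},
\end{equation}
where $aE=\{a\omega:\omega\in E\}$. Then $m(Z)>0$.
\end{lemma}

\begin{proof}
By invariance and \eqref{eq-nonnull}, the conditional probability that $\omega_j=1$, given all later letters, is at least $c$. Hence $m(E_n)\le(n+2)(1-c)^{n^2}$. The cylinder of the word $1^{k+2}$ has measure at least $c^{k+2}$ and is disjoint from $E_1,\dots,E_k$. Therefore
$$
  m(Z)\ge c^{k+2}-\sum_{n>k}(n+2)(1-c)^{n^2},
$$
which is positive for large $k$.
\end{proof}

\subsection{Construction of the perturbation}

\begin{proposition}\label{prop-psi}
There is an admissible $\psi$ such that:
\begin{enumerate}
\item $\psi'=0$ on $\Gamma_\psi$;
\item $\psi\circ\pi_\psi=0$ on $Z$;
\item for each $n\ge1$, the sets $\pi_\psi(w\Sigma_n)$, $w\in A_n$, are pairwise disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
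We shall take $\psi=\sum_{n\ge1}t_n\beta_n$, where $t_n\in\RR$ and the $\beta_n$ are smooth with compact support. Once $\beta_k$ is chosen, consider the following conditions on an admissible function $\tilde\psi$:
\begin{itemize}
\item[$(\mathrm I_k)$] $\Gamma_{\tilde\psi}$ is disjoint from $\supp\beta_k'$;
\item[$(\mathrm{II}_k)$] $\pi_{\tilde\psi}(\Sigma\setminus E_k)$ is disjoint from $\supp\beta_k$;
\item[$(\mathrm{III}_k)$] the sets $\pi_{\tilde\psi}(w\Sigma_k)$, $w\in A_k$, are pairwise disjoint.
\end{itemize}
They require finitely many compact sets to be disjoint. By \eqref{eq-stable}, they are open for the uniform norm.

Write $\psi_n=\sum_{k\le n}t_k\beta_k$, $\pi_n=\pi_{\psi_n}$ and $\Gamma_n=\Gamma_{\psi_n}$. We construct $\beta_n$, $t_n$ and $\eps_n>0$ by induction, so that:
\begin{enumerate}[label=(\roman*)]
\item\label{i-open} $(\mathrm I_n)$, $(\mathrm{II}_n)$ and $(\mathrm{III}_n)$ hold for every admissible $\tilde\psi$ with $\|\tilde\psi-\psi_n\|_\infty\le\eps_n$;
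\item\label{i-small} $\|t_n\beta_n\|_{C^n}\le2^{-n}\min(1/100,\eps_1,\dots,\eps_{n-1})$;
\item\label{i-lip} $\pi_n$ is Lipschitz;
\item\label{i-refine} $\pi_n(\omega)=\pi_n(\omega')$ implies $\pi_0(\omega)=\pi_0(\omega')$.
\end{enumerate}
Here the $C^n$ norm is the largest uniform norm of a derivative of order at most $n$. Properties \ref{i-lip} and \ref{i-refine} hold for $\psi_0=0$. Let $n\ge1$ and assume that the previous steps are done. By \ref{i-open} and \ref{i-small}, $\psi_{n-1}$ is admissible and satisfies $(\mathrm I_k)$ for all $k<n$. Hence $\psi_{n-1}'$ vanishes on a neighborhood of $\Gamma_{n-1}$.

\medskip
\emph{Choice of $\beta_n$.}
The set $\tilde\Sigma_n=\bigcup_{i=0}^{n+1}\sigma^i\Sigma_n$ is compact and forward invariant. We claim that the compact sets
$$
  Y=\pi_{n-1}(\tilde\Sigma_n),\qquad Y'=\pi_{n-1}(\Sigma\setminus E_n)
$$
are disjoint. Suppose that $\pi_{n-1}(\omega)=\pi_{n-1}(\omega')$ with $\omega'\in\tilde\Sigma_n$. For all $j\ge0$ in some residue class modulo $n+2$ we have $\omega'_j\omega'_{j+1}=00$, and so $e_j(\omega')=0$. By \ref{i-refine} and \eqref{eq-digits}, $e_j(\omega)=0$ for these $j$, hence $\omega_j\neq1$. Thus $\omega\in E_n$, as claimed.

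The space $\Sigma$ has dimension $s=\log3/\log10<1/2$. By \ref{i-lip}, $\Gamma_{n-1}$ has empty interior. We can therefore find finitely many disjoint closed intervals, with endpoints outside $\Gamma_{n-1}$, whose union contains $Y$ and avoids $Y'$. Smoothing the indicator function of this union near the endpoints gives a function $\beta_n$ such that:
\begin{itemize}
\item $\beta_n$ only takes the values $0$ and $1$ on a neighborhood of $\Gamma_{n-1}$;
\item $\beta_n=1$ on $Y$, and $\supp\beta_n$ is disjoint from $Y'$.
\end{itemize}
In particular $\psi_{n-1}$ satisfies $(\mathrm I_n)$ and $(\mathrm{II}_n)$.

\medskip
\emph{Effect of the perturbation.}
Define
$$
  u(\omega)=\one_{\omega_0=2}\,\beta_n(\pi_{n-1}(\sigma\omega)),\qquad\theta(\omega)=\sum_{j\ge0}10^{-j}u(\sigma^j\omega).
$$
The function $u$ is continuous with values in $\{0,1\}$. It thus depends on finitely many letters, and $\theta$ is Lipschitz. We claim that for small $|t|$,
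\begin{equation}\label{eq-linear}
  \pi_{\psi_{n-1}+t\beta_n}=\pi_{n-1}+t\theta.
\end{equation}
Call $\tilde\pi$ the right-hand side. Both $\psi_{n-1}$ and $\beta_n$ are constant on every interval of some fixed radius centered in $\Gamma_{n-1}$. For small $|t|$, each of them therefore takes the same value at $\tilde\pi(\sigma\omega)$ and at $\pi_{n-1}(\sigma\omega)$. So the map $f_{\omega_0}$ associated with $\psi_{n-1}+t\beta_n$ sends $\tilde\pi(\sigma\omega)$ to
$$
  \pi_{n-1}(\omega)+t\Big(\frac{\theta(\sigma\omega)}{10}+u(\omega)\Big)=\tilde\pi(\omega).
$$
This is the equation which characterizes the coding map, and \eqref{eq-linear} follows.

\medskip
\emph{Choice of $t_n$.}
We use the dimension count which underlies Ma\~n\'e's theorem on injective projections \cite{Mane}. The set
$$
  Q=\Big\{\frac{\pi_{n-1}(\omega')-\pi_{n-1}(\omega)}{\theta(\omega)-\theta(\omega')}:\ \theta(\omega)\ne\theta(\omega')\Big\}
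$$
is the image of an open subset of $\Sigma\times\Sigma$ under a locally Lipschitz map. Its dimension is at most $2s<1$, so its complement is dense. Choose $t_n\notin Q$ so small that \ref{i-small} and \eqref{eq-linear} hold and that $\psi_n$ still satisfies $(\mathrm I_n)$ and $(\mathrm{II}_n)$. Then $\pi_n=\pi_{n-1}+t_n\theta$ is Lipschitz, and
\begin{equation}\label{eq-split}
  \pi_n(\omega)=\pi_n(\omega')\ \Longrightarrow\ \theta(\omega)=\theta(\omega')\ \text{ and }\ \pi_{n-1}(\omega)=\pi_{n-1}(\omega').
\end{equation}
This gives \ref{i-lip} and \ref{i-refine}.

For $\omega\in\Sigma_n$, all the points $\pi_{n-1}(\sigma^j\omega)$ lie in $Y$, so $\theta(\omega)=\sum_j10^{-j}\one_{\omega_j=2}$. Let $\omega,\omega'\in\Sigma_n$ have the same image under $\pi_n$. By \eqref{eq-split}, they have the letter $2$ at the same places. By \ref{i-refine} and \eqref{eq-digits}, they then have the letter $1$ at the same places. Hence $\pi_n$ is injective on $\Sigma_n$, and $\psi_n$ satisfies $(\mathrm{III}_n)$. By openness we can choose $\eps_n$ as in \ref{i-open}, which ends the induction.

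\medskip
\emph{The limit.}
By \ref{i-small}, the series $\psi=\sum t_n\beta_n$ converges in every $C^k$ norm, $\psi$ is admissible, and $\|\psi-\psi_k\|_\infty\le\eps_k$ for all $k\ge1$. Thus $\psi$ satisfies all the conditions $(\mathrm I_k)$, $(\mathrm{II}_k)$ and $(\mathrm{III}_k)$. These give (1), (2) and (3) respectively.
\end{proof}

\subsection{Proof of Theorem \ref{thm-none}}
Fix $\psi$ as in Proposition \ref{prop-psi}, and write $\pi=\pi_\psi$ and $\Gamma=\Gamma_\psi$. Let $\varphi:G\to\RR$ be H\"older. Then
$$
  \hat\varphi(\omega)=\varphi(\pi(\omega),\pi(\sigma\omega))
$$
is H\"older on $\Sigma$. We denote by $P(\hat\varphi)$ its classical pressure and by $S_N\hat\varphi$ its Birkhoff sums. Recall from \cite[Chapter 1]{Bowen75} that $\hat\varphi$ has a unique classical equilibrium measure $m_\varphi$, and that $m_\varphi$ is a Gibbs measure: the mass of the cylinder of a word $w$ of length $N$ is comparable to $\exp(S_N\hat\varphi(\omega)-NP(\hat\varphi))$, uniformly in $w$ and in the point $\omega$ of this cylinder. In particular $m_\varphi$ satisfies \eqref{eq-nonnull}.

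\begin{lemma}\label{lem-sup}
We have $P_F(\varphi)\ge P(\hat\varphi)$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $N=n+2$. By Proposition \ref{prop-psi}(3), the set $D=\pi(\Sigma_n)$ and the maps $h_{w,j}=f_{w_j}\circ\dots\circ f_{w_{N-1}}$, $w\in A_n$, form a horseshoe of length $N$. Take
$$
  q_w=\frac{e^{S_N\hat\varphi(w^\infty)}}{Q_n},\qquad Q_n=\sum_{w\in A_n}e^{S_N\hat\varphi(w^\infty)}.
$$
The oscillation of $S_N\hat\varphi$ on cylinders of length $N$ is bounded by a constant $C$ independent of $N$. By \eqref{eq-hs} and Proposition \ref{prop-horseshoe},
$$
  H_{\eta_q}+\eta_q(\varphi)\ge\frac1N\Big(H(q)+\sum_{w\in A_n}q_wS_N\hat\varphi(w^\infty)-C\Big)=\frac{\log Q_n-C}N.
$$
Up to a bounded factor, $Q_n$ is the classical partition function of $\hat\varphi$ over all words of length $n$. So the right-hand side tends to $P(\hat\varphi)$.
\end{proof}

\begin{lemma}\label{lem-strict}
For every $\eta\in\cM$, we have $H_\eta+\eta(\varphi)<P(\hat\varphi)$.
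\end{lemma}

\begin{proof}
Let $(X_i)_{i\ge0}$ be the stationary Markov chain such that $(X_0,X_1)$ has law $\eta$. By \eqref{eq-conj}, $X_i=\pi(\sigma^i\omega)$ for a random sequence $\omega$ whose law $m$ is shift-invariant. By the Markov property, the Kolmogorov--Sinai entropy of $m$ is
$$
  h(m)=H(\omega_0\mid\sigma\omega)=H(X_0\mid X_1,X_2,\dots)=H(X_0\mid X_1)=H_\eta^+.
$$
Therefore
$$
  H_\eta+\eta(\varphi)=h(m)+m(\hat\varphi)-H_\eta^-\le P(\hat\varphi),
$$
and equality would force both $m=m_\varphi$ and $H_\eta^-=0$.

Assume that this is the case. Since $H^-_\eta=0$, there is a Borel map $\Phi$ such that $\pi(\sigma\omega)=\Phi(\pi(\omega))$ for $m$-almost every $\omega$. By \eqref{eq-nonnull}, for almost every $\omega$ the same relation holds at the sequences $10\omega$ and $02\omega$. With $z=\pi(\omega)$, this reads
$$
  \Phi(f_1\circ f_0(z))=f_0(z),\qquad\Phi(f_0\circ f_2(z))=f_2(z).
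$$
By Lemma \ref{lem-Z}, we can choose such an $\omega$ in $Z$. Then $\psi(z)=0$ by Proposition \ref{prop-psi}(2), and the two arguments of $\Phi$ coincide by \eqref{eq-overlap}. This is a contradiction, since $f_0(z)\ne f_2(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-none}]
Lemmas \ref{lem-sup} and \ref{lem-strict} show that $P_F(\varphi)=P(\hat\varphi)$ and that this supremum is not attained. This is (1).

Taking $\varphi=0$, we get $H_\eta<\log3$ for all $\eta\in\cM$, and $\sup_\eta H_\eta=\log3$. As $H_\eta\le H_\eta^+\le\log3$, we also have $\sup_\eta H_\eta^+=\log3$. By Proposition \ref{prop-psi}(1), $\ell$ is the constant $\log10$. Hence $t^F=t^\sigma=\log3/\log10$, and Theorem \ref{thm-bowen} gives (2).

Finally, let $m$ be an ergodic measure on $\Sigma$. Through \eqref{eq-conj} it defines some $\eta\in\Merg$ with $\mu_\eta=\pi_*m$. By Theorem \ref{thm-LSZ}(2),
$$
  \HD(\pi_*m)=\frac{H_\eta}{\log10}<\frac{\log3}{\log10},
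$$
which is (3).
\end{proof}

\begin{remark}
It is shown in \cite[Theorem C]{LSZ} that $t^\sigma-t^F\le H_\eta^-/\chi_\eta$ whenever $H_\eta^+=t^\sigma\chi_\eta$. In our example every such $\eta$ has positive escape entropy, since $H_\eta<\log3=H^+_\eta$, and yet $t^\sigma=t^F$. Positive escape entropy of these measures therefore does not imply a drop of the dimension below $t^\sigma$.
\end{remark}

\end{document}
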